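\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title{A Short Proof of the Tangential Markov Inequality on
Exponential Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t$ be a polynomial and let $a<b$. Bos, Brudnyi and Levenberg proved that
\[ \max_{x\in[a,b]}\left|\frac{d}{dx}P(x,e^{t(x)})\right|
\le Cn^4\max_{x\in[a,b]}|P(x,e^{t(x)})| \]
whenever $P$ is a polynomial of degree at most $n$, with $C$ independent of
$P$ and $n$. We give a proof which uses only Lagrange's interpolation formula,
the three circles theorem and Cauchy's estimate.
\end{abstract}

\section{Introduction}

Markov's inequality bounds the derivative of a polynomial on an interval in
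terms of its degree and its maximum there. On a curve or a surface one can ask
for such a bound in the tangential directions.

\medskip\noindent{\bf Definition.} A compact smooth submanifold $K$ of $\R^N$,
possibly with boundary, has a {\it tangential Markov inequality of exponent}
$\ell$ if
\[ |D_TP(x)|\le C(\deg P)^\ell\max_K|P| \]
for every polynomial $P$, every $x\in K$ and every unit vector $T$ tangent to
$K$ at $x$, where $C$ depends only on $K$.

\medskip
Bos, Levenberg, Milman and Taylor [BLMT] showed that, when $K$ has no boundary,
exponent one occurs exactly when $K$ is algebraic. Larger exponents do not force
algebraicity. This was discovered by Bos, Brudnyi and Levenberg, who obtained
exponent four on arcs of the curves $y=e^{t(x)}$; see also their later paper
with Totik [BBLT].

\begin{Theorem}\label{main}
{\rm([BBL, Theorem 1.2]).} Let $t$ be a polynomial and let $a<b$. There is a
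constant $C=C(t,a,b)$ such that every polynomial $P(x,y)$ of degree at most $n$
in each variable satisfies
\[ \max_{x\in[a,b]}\left|\frac{d}{dx}P(x,e^{t(x)})\right|
\le Cn^4\max_{x\in[a,b]}|P(x,e^{t(x)})|. \]
\end{Theorem}

Both $t$ and $P$ may have complex coefficients. The statement in [BBL] is
recovered by taking $n$ to be the total degree of $P$.

The difficulty lies in showing that $f(z)=P(z,e^{t(z)})$ grows near $[a,b]$ no
faster than a polynomial of degree $O(n^2)$. The proof in [BBL] starts from
Tijdeman's bound [T] for the number of zeros of an exponential polynomial, and
extends it to general $t$ by means of symmetric functions. A theorem on
$p$-valent functions [RY, Br1] converts this into a growth estimate on disks.
Cartan's lemma carries the estimate from a disk to an interval, and the relative
extremal function localizes it near the interval.

A second route to the estimate on disks is due to Coman and Poletsky
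[CP1, Theorem 5.1]; see the account in [CP2, \S\S1, 4]. They bound a
transcendence measure of $e^{t}$ through the $n$-th diameters of the sets on
which $e^{t}$ takes a given value of modulus one. Much more general entire
functions are treated in [CP2], using Ahlfors' theory of covering surfaces, and
by Brudnyi [Br2, Br3], using Cartan type estimates.

These papers are the closest to this note, and we take our plan from them: go
out so far that horizontal lines meet the curve $w=e^{t(z)}$ in more than $n$
points, estimate the growth there, and come back by the three circles theorem.
Our contribution is to notice that the estimate can be read off from one
explicit interpolation formula, with nodes where $t(z)=k+2\pi ij$. The formula
works on ellipses as well as on disks, so no passage from a disk to an interval
is needed. In particular we count no zeros, and use no covering argument or
minimum modulus theorem. The closing application of Cauchy's estimate is the
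standard one, also used in [BBL].

\section{Interpolation and Growth on Ellipses}

An affine change of $x$ preserves the degrees of $t$ and $P$, so we take
$[a,b]=[-1,1]$. Put
\[ f(z)=P(z,e^{t(z)}). \]
We may assume that $n\ge1$ and $f\not\equiv0$. We may also assume that
$d=\deg t\ge1$: if $t$ is constant, then $f$ is a polynomial in $z$ of degree at
most $n$, and so is covered by the case $t(z)=z$.

For $s\ge0$ let
\[ E_s=\{z\in\C\,:\,|z-1|+|z+1|\le2\cosh s\},\qquad M(s)=\max_{E_s}|f|. \]
Then $E_0=[-1,1]$, and $M(s)>0$ because $f$ is entire and not identically zero.
The ellipse $E_s$ has semiaxes $\cosh s$ and $\sinh s$, so that
\begin{equation}\label{disks}
\{|z|\le\sinh s\}\subset E_s\subset\{|z|\le\cosh s\}.
\end{equation}
We first compare $M$ on two large ellipses.

\begin{Lemma}\label{far}
There are a constant $A=A(t)>0$ and a number $S=S(t,n)>0$ such that
\[ M(S+1)\le e^{An^2}M(S). \]
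\end{Lemma}

\noindent{\bf Proof.} For integers $0\le j,k\le n$ choose any $z_{jk}\in\C$ with
\[ t(z_{jk})=k+2\pi ij. \]
These points are distinct, and $P(z_{jk},e^k)=f(z_{jk})$. Apply Lagrange's
formula to $P(z,\cdot)$ at the nodes $1,e,\dots,e^n$, and then to each
$P(\cdot,e^k)$ at the nodes $z_{0k},\dots,z_{nk}$. This gives
\begin{equation}\label{lagrange}
P(z,w)=\sum_{j,k=0}^n f(z_{jk})\,
\prod_{l\ne k}\frac{w-e^l}{e^k-e^l}\,
\prod_{m\ne j}\frac{z-z_{mk}}{z_{jk}-z_{mk}},
\end{equation}
where $l$ and $m$ also run from $0$ to $n$.

We have $|t(z_{jk})|\le7n$, and $|t(z)|/|z|^d$ has a positive limit at infinity.
Hence $|z_{jk}|\le cn^{1/d}$ for some $c=c(t)>0$. Define $S$ and $R$ by
\[ \sinh S=cn^{1/d},\qquad R=\cosh(S+1). \]
By (\ref{disks}), every $z_{jk}$ lies in $E_S$, and
$E_S\subset E_{S+1}\subset\{|z|\le R\}$. Since
$1\le R\le e\cosh S\le e(1+c)n^{1/d}$ and $t$ has degree $d$, there is a constant
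$B=B(t)\ge1$ such that
\[ |t(z)|\le Bn\quad\hbox{and}\quad|t'(z)|\le Bn/R\qquad\hbox{for }|z|\le R. \]
Integrating $t'$ along a segment, we find for $m\ne j$ that
\[ 2\pi\le|t(z_{jk})-t(z_{mk})|\le\frac{Bn}{R}\,|z_{jk}-z_{mk}|. \]
Also $|e^k-e^l|\ge1$ for $l\ne k$. Therefore, when $|z|\le R$ and $w=e^{t(z)}$,
the fractions in (\ref{lagrange}) satisfy
\[ \left|\frac{w-e^l}{e^k-e^l}\right|\le2e^{Bn},\qquad
\left|\frac{z-z_{mk}}{z_{jk}-z_{mk}}\right|\le\frac{Bn}{\pi}\le2e^{Bn}. \]
The sum has $(n+1)^2$ terms, each containing $2n$ fractions, and
$|f(z_{jk})|\le M(S)$. Thus
\[ M(S+1)\le(n+1)^2(2e^{Bn})^{2n}M(S)\le e^{(2B+4)n^2}M(S).\qquad\Box \]

\medskip
To return to the interval we use Hadamard's three circles theorem [Ti, \S5.3] in
the following form: {\it if $g\not\equiv0$ is holomorphic on
$\C\setminus\{0\}$, then $\ln\max_{|\zeta|=e^s}|g(\zeta)|$ is a convex function
of $s\in\R$.}

\begin{Corollary}\label{near}
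For $0<s\le1$ we have $M(s)\le e^{An^2s}M(0)$.
\end{Corollary}

\noindent{\bf Proof.} The map $\zeta\mapsto(\zeta+1/\zeta)/2$ takes the circle
$|\zeta|=e^s$ onto the boundary of $E_s$, for every $s\ge0$. By the maximum
principle, $M(s)$ is the maximum modulus of $g(\zeta)=f((\zeta+1/\zeta)/2)$ on
that circle. So $\ln M$ is convex on $[0,\infty)$. The slope of a chord of a
convex function does not decrease when its endpoints move to the right. Hence,
for $0<s\le1$,
\[ \frac{\ln M(s)-\ln M(0)}{s}\le\ln M(S+1)-\ln M(S)\le An^2.\qquad\Box \]

\medskip\noindent{\bf Proof of Theorem \ref{main}.} Let $x\in[-1,1]$ and put
$s=1/n^2$. The disk $|z-x|\le s^2/2$ lies in $E_s$, since its points satisfy
\[ |z-1|+|z+1|\le2+s^2\le2\cosh s. \]
Cauchy's estimate on this disk and Corollary \ref{near} give
\[ |f'(x)|\le\frac{2}{s^2}\,M(s)\le2e^An^4\max_{[-1,1]}|f|.\qquad\Box \]

\section{Concluding Remarks}

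Inside the interval the same argument gives exponent two. If $-1<x<1$ and
$z=\cosh s\cos\theta+i\sinh s\sin\theta$ is a boundary point of $E_s$, then
\[ |z-x|^2=(\cos\theta-x\cosh s)^2+(1-x^2)\sinh^2s\ge(1-x^2)s^2. \]
So Cauchy's estimate may be applied with radius $s\sqrt{1-x^2}$, and $s=1/n^2$
yields the Bernstein type inequality
\[ |f'(x)|\le\frac{e^An^2}{\sqrt{1-x^2}}\,\max_{[-1,1]}|f|. \]

Our choice of nodes depends on the periodicity of the exponential function. For
the graphs of more general entire functions, such as the sums $\sum p_je^{q_j}$
with polynomials $p_j$ and $q_j$, we refer to [CP2, Br2, Br3].

\bigskip
\centerline{\bf REFERENCES}
\begin{description}

\item{[BBL]} Bos, L.P., Brudnyi, A. and Levenberg, N., {\it A tangential Markov
inequality on exponential curves}, arXiv:math/0104238 (2001).

\item{[BBLT]} Bos, L.P., Brudnyi, A., Levenberg, N. and Totik, V.,
{\it Tangential Markov inequalities on transcendental curves},
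{\bf Constr. Approx.}, 19 (2003), 339--354.

\item{[BLMT]} Bos, L., Levenberg, N., Milman, P. and Taylor, B.A.,
{\it Tangential Markov inequalities characterize algebraic submanifolds of
$\R^N$}, {\bf Indiana Univ. Math. J.}, 44 (1995), 115--138.

\item{[Br1]} Brudnyi, A., {\it Local inequalities for plurisubharmonic
functions}, {\bf Ann. of Math.}, 149 (1999), 511--533.

\item{[Br2]} Brudnyi, A., {\it On local behavior of holomorphic functions along
complex submanifolds of $\C^N$}, {\bf Invent. Math.}, 173 (2008), 315--363.

\item{[Br3]} Brudnyi, A., {\it Bernstein type inequalities for restrictions of
polynomials to complex submanifolds of $\C^N$}, {\bf J. Approx. Theory},
225 (2018), 106--147.

\item{[CP1]} Coman, D. and Poletsky, E.A., {\it Measures of transcendency for
entire functions}, {\bf Michigan Math. J.}, 51 (2003), 575--591.

\item{[CP2]} Coman, D. and Poletsky, E.A., {\it Transcendence measures and
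algebraic growth of entire functions}, {\bf Invent. Math.}, 170 (2007),
103--145; arXiv:math/0403420.

\item{[RY]} Roytvarf, N. and Yomdin, Y., {\it Bernstein classes},
{\bf Ann. Inst. Fourier}, 47 (1997), 825--858.

\item{[T]} Tijdeman, R., {\it On the number of zeros of general exponential
polynomials}, {\bf Indag. Math.}, 33 (1971), 1--7.

\item{[Ti]} Titchmarsh, E.C., {\bf The Theory of Functions}, 2nd ed., Oxford
University Press, 1939.

\end{description}
\end{document}
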